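\documentclass[11pt,a4paper,leqno]{article}

\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[all]{xy}

\newcommand{\gG}{\mathcal G}
\newcommand{\gH}{\mathcal H}
\newcommand{\gL}{\mathcal L}
\newcommand{\mA}{\mathcal A}
\newcommand{\Cont}{\mathcal C}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathrm K}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\KKban}{\mathrm{KK}^{\mathrm{ban}}}
\newcommand{\Ktop}{\mathrm K^{\mathrm{top}}}
\newcommand{\Ktb}{\mathrm K^{\mathrm{top,ban}}}
\newcommand{\uE}{\underline{\mathrm E}}
\newcommand{\cyl}{\mathrm{cyl}}
\newcommand{\rmd}{\,\mathrm d}
\newcommand{\cls}{\operatorname{\overline{span}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ketbra}[2]{|#1\rangle\langle#2|}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\supp}{supp}

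\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Restriction, Full Corners and the Bost Conjecture for Groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of Paravicini's theorem that the Bost assembly maps of equivalent locally compact Hausdorff groupoids are isomorphic, for Banach algebra coefficients as well as for C$^*$-coefficients. The proof uses neither generalised morphisms of groupoids nor the Morita theory of $\KKban$.

\medskip
\noindent\textit{Keywords:} Groupoid equivalence, Bost conjecture, unconditional completion, $\KKban$-theory, full corner

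\medskip
\noindent\textit{Mathematics subject classification:} Primary 19K35; Secondary 22A22, 46L80
\end{abstract}

\noindent By the equivalence theorem of \cite{MRW}, the $\K$-theory of the C$^*$-algebra of a groupoid depends only on the equivalence class of the groupoid. W.~Paravicini showed in \cite{ParInd} that the same holds for the whole Bost assembly map. If $\gG$ and $\gH$ are equivalent, if $\mA(\gG)$ and $\mA(\gH)$ come from one unconditional completion over the linking groupoid, and if $B$ is a non-degenerate $\gH$-Banach algebra, then there is a commutative square
\begin{equation}\label{eq:main}
\vcenter{\xymatrix{
\Ktb_*(\gH,B)\ar[rr]^-{\mu_{\mA}^B}\ar[d]_{\cong}&&\K_*(\mA(\gH,B))\ar[d]^{\cong}\\
\Ktb_*(\gG,\Ind_{\gH}^{\gG}B)\ar[rr]^-{\mu_{\mA}^{\Ind B}}&&\K_*(\mA(\gG,\Ind_{\gH}^{\gG}B)).
}}
\end{equation}
The Bost conjecture with coefficients therefore passes between $\gG$ and $\gH$.

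The argument in \cite{ParInd} is the only one we know. For the left arrow, it makes Lafforgue's theory $\KKban$ functorial under generalised morphisms. For the right arrow, it quotes the Morita invariance of $\KKban$ from \cite{ParMor}. For commutativity, it combines a general homotopy criterion from \cite{ParMor} with a refined approximation lemma for convolution operators. Several steps are deferred to Paravicini's thesis. Later work has extended the invariance of $\K$-theory to degenerate algebras \cite{Parkk} and to $L^p$-operator algebras of \'etale groupoids \cite{CDW}.

We keep the reduction of \cite{ParInd} to the inclusion of $\gH$ in the linking groupoid $\gL$, and we replace each of the three steps by a direct argument.
\begin{enumerate}
\item Every $\gH$-cycle is the restriction of an $\gL$-cycle, and two such extensions are linearly homotopic. A homotopy is itself a cycle, so restriction is bijective on $\KKban$.
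\item The inclusion of a full corner is onto on $\K_1$, because $1+xy$ and $1+yx$ have the same class. Applied to the mapping cone, this surjectivity gives bijectivity.
\item The descent of an $\gL$-cycle contains the descent of its restriction. The continuous paths in the former which start in the latter form a cycle, and this cycle provides the homotopy needed for commutativity.
\end{enumerate}
Besides elementary facts on groupoids and on $\K$-theory, we use only the constructions of Lafforgue \cite{Laf02,Laf07} which enter the definition of the assembly map. They are recalled where they are needed. The proof does not require $B$ to be non-degenerate. We do not reprove the functoriality of $\KKban$ under arbitrary generalised morphisms, as it is not needed.

Several ingredients are borrowed. Averaging the operator of a cycle against a cut-off function goes back, in this context, to Le~Gall \cite{LeGall}. Extending cut-off functions by zero to the linking groupoid is taken from \cite{ParInd}. Mapping cylinders were used to build homotopies of $\KKban$-cycles in \cite{ParMor}; we only need the cylinder of an isometric inclusion, which is a space of continuous functions. The comparison of $1+xy$ with $1+yx$ is classical (Jacobson, Vaserstein), and passing to a mapping cone to obtain injectivity is a standard device. Our notion of fullness for degenerate algebras follows \cite{Parkk}, where it is traced to a suggestion of Cuntz.

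\bigskip

\noindent Section~1 fixes the groupoids. In Section~2, we extend fields of Banach spaces from $\gH$ to $\gL$, and in Section~3 we do the same for cycles. Section~4 treats full corners and the descent. The main theorem is stated and proved in Section~5.

\smallskip

Notation: Banach spaces are complex, and homomorphisms of Banach algebras are contractive. The unitalisation of $D$ is $\widetilde D$, and $\cls$ denotes the closed linear span. For a groupoid $\gL$ and sets $U,V$ of units we put $\gL_U=s^{-1}(U)$, $\gL^V=r^{-1}(V)$ and $\gL^V_U=\gL_U\cap\gL^V$. All groupoids and all spaces on which they act are locally compact Hausdorff.

\section{Groupoids and full subsets}

In this section, we describe the setting and compare the proper actions of a groupoid with those of a full subgroupoid. General facts on proper actions can be found in \cite{Tu}.

\subsection{The linking groupoid}\label{sub:link}

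Let $\Omega$ be an equivalence between groupoids $\gG$ and $\gH$ with Haar systems. The linking groupoid is $\gL=\gG\sqcup\Omega\sqcup\Omega^{-1}\sqcup\gH$, with unit space $\gG^{(0)}\sqcup\gH^{(0)}$. Its Haar system extends the given ones. On $\Omega^x=\omega\gH$ it is the image of the Haar measure of $\gH^{s(\omega)}$ under $\eta\mapsto\omega\eta$, and symmetrically on $\Omega^{-1}$ (see \cite{ParInd} or \cite[Section~2]{SW}). The sets $\gG^{(0)}$ and $\gH^{(0)}$ are open, closed and \emph{full}, that is, they meet every orbit. Nothing else about $\gL$ will matter.

\textsc{Until the end of Section~4}, let $\gL$ be any groupoid with a Haar system $\lambda$ and a $\sigma$-compact unit space $X$. Let $U\subseteq X$ be open, closed and full, and put
\[
\gH:=\gL_U^U,\qquad Z:=\gL_U .
\]
Then $r\colon Z\to X$ is an open surjection, and $\lambda^x$ restricts to a measure of full support on $Z^x=Z\cap\gL^x$. Fibre products over $X$ are formed with the range maps.

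We fix a continuous function $c\colon Z\to[0,\infty)$ such that $r$ is proper on $\supp c$ and
\[
\int_{Z^x}c\rmd\lambda^x=1\qquad(x\in X).
\]
To obtain one, choose non-negative $\phi_i\in\Cont_c(Z)$ such that the open sets where $m_i(x):=\int\phi_i\rmd\lambda^x$ is positive cover $X$. Take a subordinate locally finite partition of unity $(\psi_i)$, and put $c=\sum_i\phi_i\cdot(\psi_i/m_i)\circ r$.

\subsection{Proper spaces}

For an $\gL$-space $Y$, let $Y|_U$ be the part of $Y$ lying over $U$.

\begin{lemma}\label{lem:spaces}
The functor $Y\mapsto Y|_U$ is an equivalence from $\gL$-spaces to $\gH$-spaces. The orbit spaces of $Y$ and $Y|_U$ are homeomorphic, and $Y$ is proper if and only if $Y|_U$ is.
\end{lemma}

\begin{proof}
As $\gH$ acts properly on $Z$, an $\gH$-space $W$ gives an $\gL$-space $Z\times_{\gH}W$, whose restriction is $W$. The map $(\gamma,y)\mapsto\gamma y$, defined for composable $\gamma\in Z$ and $y\in Y|_U$, is an open surjection onto $Y$, because $r\colon Z\to X$ is one. It therefore induces a homeomorphism $Z\times_{\gH}Y|_U\cong Y$. The map of orbit spaces is a continuous open bijection.

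Properness clearly passes to $Y|_U$. Conversely, a compact set $K\subseteq Y$ lies in $K_1K_0$ for some compact sets $K_1\subseteq Z$ and $K_0\subseteq Y|_U$. Then
\[
\{\gamma\in\gL:\gamma K\cap K\neq\emptyset\}\subseteq K_1\,\{\eta\in\gH:\eta K_0\cap K_0\neq\emptyset\}\,K_1^{-1},
\]
and the right-hand side is compact if $Y|_U$ is proper.
\end{proof}

Restriction commutes with products with $[0,1]$. So a classifying space $\uE\gL$ for proper actions exists if and only if $\uE\gH$ exists, and we may take $\uE\gH=(\uE\gL)|_U$. The closed invariant cocompact subsets of these two spaces correspond to each other under restriction.

\section{Fields of Banach spaces}

We recall the language of \cite{Laf07}, prove two approximation lemmas, and use them to extend equivariant fields from $U$ to $X$.

\subsection{Sections and locally compact operators}

A \emph{field} $E$ over a locally compact space $Y$ is a family of Banach spaces $E_y$ together with a vector space $\Gamma(Y,E)$ of \emph{sections}. The values of the sections are dense in each fibre, their norms are upper semi-continuous, and every family which is locally uniformly approximable by sections is a section. The subscripts $0$ and $c$ indicate vanishing at infinity and compact support. The sections of a pullback $p^*E$ are the families which are locally uniformly approximable by the $\xi\circ p$, where $\xi$ is a section of $E$.

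A locally bounded family of linear or multilinear maps is \emph{continuous} if it takes sections to sections. If a continuous family $\theta$ consists of isometric bijections, then its inverse is continuous. Indeed, by upper semi-continuity every section of the target is locally approximable by sections $\theta\xi$.

A \emph{pair} $E$ over a Banach algebra $B$ consists of a left Banach module $E^<$, a right Banach module $E^>$ and a contractive $B$-bilinear bracket $E^<\times E^>\to B$. It is \emph{non-degenerate} if $\cls BE^<=E^<$ and $\cls E^>B=E^>$. An \emph{operator} $T=(T^<,T^>)$ consists of bounded module maps which are adjoint for the bracket. For $f\in E^>$ and $g\in E^<$, the operator $\ketbra fg$ sends $f'\in E^>$ to $f\langle g,f'\rangle$ and $g'\in E^<$ to $\langle g',f\rangle g$. The \emph{compact} operators are the closed span of these. In an $A$-$B$-pair, $A$ acts by operators.

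Fields of algebras and of pairs are defined fibrewise, with continuous operations, and an operator on a field of pairs is a continuous family of operators. It is \emph{locally compact} if it is locally uniformly approximable by finite sums of operators $\ketbra fg$, where $f$ and $g$ are sections. The locally compact operators form an ideal, and they are preserved by pullbacks and by isomorphisms.

\begin{lemma}\label{lem:dense}
Let $\Lambda\subseteq\Gamma_0(Y,E)$ be a closed $\Cont_0(Y)$-submodule and let $\xi\in\Gamma_0(Y,E)$. If $\xi(y)$ lies in the closure of $\{\zeta(y):\zeta\in\Lambda\}$ for every $y$, then $\xi\in\Lambda$.
\end{lemma}

\begin{proof}
Cover the compact set where $\norm\xi\geq\varepsilon$ by finitely many open sets, on each of which $\xi$ is $\varepsilon$-close to some $\zeta_i\in\Lambda$. Then glue the $\zeta_i$ with a partition of unity.
\end{proof}

\begin{lemma}\label{lem:tools}
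Let $p\colon Y'\to Y$ be continuous and let $E$ be a field over $Y$.
\begin{enumerate}
\item If $p$ is open and surjective and $\xi\circ p$ is a section of $p^*E$, then $\xi$ is a section of $E$.
\item Let $\nu^y$ be positive Radon measures on the fibres of $p$ such that $\nu(\phi)\colon y\mapsto\int\phi\rmd\nu^y$ is continuous for all $\phi\in\Cont_c(Y')$. If $\xi$ is a section of $p^*E$ and $p$ is proper on $\supp\xi$, then $y\mapsto\int\xi\rmd\nu^y$ is a section of $E$.
\end{enumerate}
If $E$ is a field of pairs, both statements hold with ``locally compact operator'' in place of ``section''.
\end{lemma}

\begin{proof}
Let $\Lambda$ be $\Gamma(Y,E)$ in the first case and the span of the $\ketbra fg$ in the second. In both cases, the objects in question over $Y$ and over $Y'$ are the families which are locally uniformly approximable by $\Lambda$ and by $\Lambda\circ p$, respectively.

1. If $\xi\circ p$ is $\varepsilon$-close to $\zeta\circ p$ on an open set $N$, then $\xi$ is $\varepsilon$-close to $\zeta$ on the open set $p(N)$.

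2. The claim is local in $Y$, so we may assume that $\xi$ has compact support. By a partition of unity, $\xi$ is uniformly $\varepsilon$-close to a finite sum $\sum\phi_i\cdot(\zeta_i\circ p)$, where $\zeta_i\in\Lambda$ and the $\phi_i$ are supported in a compact set $K$ independent of $\varepsilon$. The integral of this sum is $\sum\nu(\phi_i)\zeta_i\in\Lambda$, and the error is at most $\varepsilon\sup_y\nu^y(K)$.
\end{proof}

We shall apply the second part to projections $Y\times_XZ\to Y$ and the Haar measures on their fibres.

\subsection{Extension from a full subset}

An \emph{$\gL$-Banach space} is a field $E$ over $X$ with a continuous isometric action $s^*E\cong r^*E$ of $\gL$. Similarly, one defines $\gL$-Banach algebras and pairs, all operations being equivariant.

\begin{proposition}\label{prop:ext}
\begin{enumerate}
\item Every $\gH$-Banach space is isomorphic to $E|_U$ for some $\gL$-Banach space $E$.
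\item Let $E_1,\dots,E_n,E'$ be $\gL$-Banach spaces. Every bounded continuous $\gH$-equivariant family $m$ of multilinear maps $E_1|_U\times\dots\times E_n|_U\to E'|_U$ has a unique $\gL$-equivariant extension. This extension is continuous and has the same norm. The maps may also be conjugate-linear in some variables.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Let $F$ be an $\gH$-Banach space. For $x\in X$ put
\[
E_x:=\Big\{e\in\prod_{\gamma\in Z^x}F_{s(\gamma)}:\ e(\gamma\eta)=\eta^{-1}e(\gamma)\text{ for all }\eta\in\gH^{s(\gamma)}\Big\},
\]
with the supremum norm, and let $\gL$ act by $(\delta e)(\gamma)=e(\delta^{-1}\gamma)$. Evaluation at any $\gamma\in Z^x$ is an isometric bijection $E_x\to F_{s(\gamma)}$. Call $\xi\in\prod_xE_x$ a section if $\hat\xi(\gamma):=\xi(r(\gamma))(\gamma)$ defines a section of $s^*F$ over $Z$. This condition is stable under local approximation. The norm of a section is upper semi-continuous because $r$ is open and surjective.

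To see that there are enough sections, take $f\in\Gamma(U,F)$ and $\phi\in\Cont_c(Z)$. By Lemma~\ref{lem:tools}(2), the formula
\[
\hat\xi(\gamma)=\int_{Z^{r(\gamma)}}\phi(\delta)\,(\gamma^{-1}\delta)f(s(\delta))\rmd\lambda^{r(\gamma)}(\delta)
\]
defines a section $\xi$. If $\phi\geq0$ is concentrated near $\gamma$ and has integral one over $Z^{r(\gamma)}$, then $\hat\xi(\gamma)$ is close to $f(s(\gamma))$. So $E$ is a field.

Evaluation is a continuous family of isometric bijections $r^*E\to s^*F$ over $Z$, hence an isomorphism. On $U\subseteq Z$ it gives an $\gH$-equivariant isomorphism $E|_U\cong F$. Finally, let $\xi$ be a section. Pull back $\delta\mapsto\delta\xi(s(\delta))$ along the open surjection $\gL\times_XZ\to\gL$ and evaluate at $\gamma\in Z$. The result is the section $(\delta,\gamma)\mapsto\hat\xi(\delta^{-1}\gamma)$. By Lemma~\ref{lem:tools}(1), the action is continuous.

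2. We are forced to put $m_{r(\gamma)}(e_1,\dots,e_n)=\gamma\,m_{s(\gamma)}(\gamma^{-1}e_1,\dots,\gamma^{-1}e_n)$ for $\gamma\in Z$. This is well defined by $\gH$-equivariance, and it is $\gL$-equivariant. The formula shows that its pullback to $Z$ is continuous, so Lemma~\ref{lem:tools}(1) applies.
\end{proof}

In particular, products, module actions, brackets, gradings, involutions and homomorphisms all extend. The action identifies every fibre with a fibre over $U$, so identities, norm conditions and non-degeneracy persist. This proves:

\begin{corollary}\label{cor:ext}
Restriction is an equivalence from $\gL$-Banach algebras to $\gH$-Banach algebras, and likewise for C$^*$-algebras. For $\gL$-Banach algebras $A$ and $B$, it is an equivalence from graded non-degenerate $\gL$-Banach $A$-$B$-pairs to graded non-degenerate $\gH$-Banach $A|_U$-$B|_U$-pairs.
\end{corollary}

\begin{definition}[Induction]
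In the situation of Paragraph~\ref{sub:link}, let $B$ be an $\gH$-Banach algebra. Then $\Ind_{\gH}^{\gG}B$ is obtained by extending $B$ to the linking groupoid and restricting to $\gG^{(0)}$.
\end{definition}

Its fibre at $x$ consists of the $\gH$-equivariant families indexed by $\Omega^x$, so this is the induced algebra of \cite{ParInd}. By Corollary~\ref{cor:ext}, induction is an equivalence of categories.

\section{Restriction in $\KKban$-theory}

We now show that restriction to $U$ is an isomorphism on $\KKban$. Let $A$ and $B$ be $\gL$-Banach algebras.

\subsection{Cycles and homotopies}

Let $E$ be an $\gL$-Banach $A$-$B$-pair, and let $R$ and $R'$ be bounded operators on its pullback along a map $q\colon Y\to X$. We call $R$ \emph{admissible} if $[a,R]$ is locally compact for all sections $a$ of $q^*A$. We write $R\equiv R'$ if $a(R-R')$ and $(R-R')a$ are locally compact for all such $a$. By local approximation, it suffices to test sections pulled back from $X$.

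Both notions are preserved by pullbacks and by conjugation with the action. By Lemma~\ref{lem:tools}(1), both can be checked after pulling back along an open surjection. If $R$ is admissible and $R\equiv R'$, then $R'$ is admissible and $R^2\equiv R'^2$.

For an operator $T$ on $E$ put $T^\gamma:=\gamma T_{s(\gamma)}\gamma^{-1}$. As $\gamma$ varies, this is an operator on $r^*E$.

\begin{definition}[Cycle, \cite{Laf07}]
An \emph{$\gL$-cycle} from $A$ to $B$ is a graded non-degenerate $\gL$-Banach $A$-$B$-pair $E$ with a bounded odd admissible operator $T$ such that $T^2\equiv1$ over $X$ and $T^\gamma\equiv T_{r(\gamma)}$ over $\gL$.
\end{definition}

For admissible operators, either half of the condition $\equiv$ implies the other, so this is the usual definition. A homomorphism $\theta\colon B\to B'$ pushes cycles forward, functorially up to isomorphism, by $\theta_*E^>=E^>\otimes_{\widetilde B}\widetilde{B'}$ and the symmetric formula for $E^<$. A \emph{homotopy} is a cycle from $A$ to $B[0,1]$, and its ends are its pushforwards along $\ev_0$ and $\ev_1$. Cycles modulo the equivalence relation generated by homotopy form the group $\KKban_{\gL}(A,B)$. For the trivial groupoid we write $\KKban(A,B)$.

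Both homotopies in this article come from the following construction. Let $C$ be a closed subalgebra of a Banach algebra $D$, and let $M$ be a non-degenerate $D$-pair. Let $F^<\subseteq M^<$ and $F^>\subseteq M^>$ be closed subspaces which form a non-degenerate $C$-pair $F$. Put
\[
D_{\cyl}:=\{z\in D[0,1]:z(0)\in C\},\qquad M_{\cyl}^>:=\{f\in M^>[0,1]:f(0)\in F^>\},
\]
and define $M_{\cyl}^<$ in the same way. Let $\pi_0\colon D_{\cyl}\to C$ and $\pi_1\colon D_{\cyl}\to D$ be the evaluations.

\begin{lemma}\label{lem:cyl}
The $D_{\cyl}$-pair $M_{\cyl}$ is non-degenerate. Evaluation induces isometric isomorphisms $\pi_{0,*}M_{\cyl}\cong F$ and $\pi_{1,*}M_{\cyl}\cong M$.
\end{lemma}

\begin{proof}
We treat the right-hand modules. The space $\cls M_{\cyl}^>D_{\cyl}$ is a $\Cont[0,1]$-module. Its values are dense in $F^>$ at $0$ and dense in $M^>$ elsewhere, so it equals $M^>_{\cyl}$ by Lemma~\ref{lem:dense}.

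For $t\in\{0,1\}$, the map $f\otimes b\mapsto f(t)b$ on $\pi_{t,*}M_{\cyl}^>$ is contractive and respects the operations. As $\pi_t$ is onto, the tensors $f\otimes1$ are dense. If $f(t)=0$, then $f$ is a limit of functions $\phi f$ with $\phi\in\Cont[0,1]$ and $\phi(t)=0$. It is then a limit of sums of terms $f'\cdot(\phi z)$ with $z\in D_{\cyl}$, so $f\otimes1=0$. Every vector of $F^>$ (for $t=0$) or of $M^>$ (for $t=1$) is the value at $t$ of a function of the same norm. Hence $f(t)\mapsto f\otimes1$ is a well-defined contractive inverse.
\end{proof}

\subsection{Extension of cycles}

\begin{lemma}\label{lem:crit}
Let $E$ be a graded non-degenerate $\gL$-Banach $A$-$B$-pair, and let $(E|_U,T)$ be an $\gH$-cycle. Let $T'$ be a bounded odd operator on $E$ with $T'|_U=T$. Then $(E,T')$ is an $\gL$-cycle if and only if
\begin{equation}\label{eq:crit}
T'_{r(\gamma)}\equiv T^\gamma\quad\text{over }Z.
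\end{equation}
\end{lemma}

\begin{proof}
The condition is necessary because $Z\subseteq\gL$. Assume that it holds. Over $Z$, the operator $T^\gamma$ is a conjugate of $s^*T$, so it is admissible and its square is $\equiv1$. The same is then true of $r^*T'$, and hence of $T'$. Over the space of composable pairs $(\delta,\gamma)\in\gL\times Z$ we have
\[
(T')^\delta=\delta T'_{r(\gamma)}\delta^{-1}\equiv\delta T^\gamma\delta^{-1}=T^{\delta\gamma}\equiv T'_{r(\delta)}.
\]
The projection $(\delta,\gamma)\mapsto\delta$ is an open surjection, so $(T')^\delta\equiv T'_{r(\delta)}$ over $\gL$.
\end{proof}

\begin{theorem}\label{thm:res}
Restriction is an isomorphism, natural in $A$ and $B$,
\[
\res\colon\KKban_{\gL}(A,B)\to\KKban_{\gH}(A|_U,B|_U).
\]
\end{theorem}

\begin{proof}
Restriction commutes with sums, with homomorphisms in both variables and with $B\mapsto B[0,1]$. So it is a natural homomorphism.

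\emph{Every $\gH$-cycle extends.} By Corollary~\ref{cor:ext}, we can write the cycle as $(E|_U,T)$. Put $T'_x:=T_x$ for $x\in U$, and
\begin{equation}\label{eq:avg}
T'_x:=\int_{Z^x}c(\delta)\,T^\delta\rmd\lambda^x(\delta)\qquad\text{for }x\notin U,
\end{equation}
the integral being taken pointwise on $E_x^<$ and $E_x^>$. By Lemma~\ref{lem:tools}(2), and because $U$ is open and closed, $T'$ is an odd operator on $E$ with $\norm{T'}\leq\norm T$. On $\gH\subseteq Z$, condition \eqref{eq:crit} holds by assumption. On $Z\setminus\gH$ we have
\[
T'_{r(\gamma)}-T^\gamma=\int_{Z^{r(\gamma)}}c(\delta)\,(T^\delta-T^\gamma)\rmd\lambda^{r(\gamma)}(\delta).
\]
With $\eta=\gamma^{-1}\delta\in\gH$, we find $T^\delta-T^\gamma=\gamma(T^\eta-T_{r(\eta)})\gamma^{-1}\equiv0$ over $Z\times_XZ$. Multiply on either side by a section of $A$ and apply Lemma~\ref{lem:tools}(2) to obtain \eqref{eq:crit}.

\emph{Any two extensions are homotopic.} By Corollary~\ref{cor:ext}, we may assume that they are $(E,T')$ and $(E,T'')$ with $T'|_U=T''|_U$. By \eqref{eq:crit}, $T'\equiv T''$ over $Z$, and hence over $X$. Consider the operator $T'+t(T''-T')$ on $E[0,1]$. Each expression which the definition of a cycle requires to be locally compact is a polynomial in $t$ whose coefficients are locally compact on $E$ or on $r^*E$. Since $t^k\ketbra fg=\ketbra{t^kf}g$, these expressions are locally compact. Lemma~\ref{lem:cyl}, applied in each fibre with $C=D$ and $F=M$, shows that $E[0,1]$ is non-degenerate and that the ends are the given cycles.

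Thus each $\gH$-cycle determines a class in $\KKban_{\gL}(A,B)$. A homotopy of $\gH$-cycles extends, by the first step for $B[0,1]$, and the ends of the extension extend its ends. So we have constructed an inverse of $\res$.
\end{proof}

The C$^*$-algebraic counterpart is a case of Le~Gall's results \cite{LeGall}. It also follows from the proof just given.

\begin{proposition}\label{prop:cstar}
For $\gL$-C$^*$-algebras, restriction $\KK_{\gL}(A,B)\to\KK_{\gH}(A|_U,B|_U)$ is an isomorphism.
\end{proposition}

\begin{proof}
Regard Hilbert modules as fields. A Kasparov cycle is then a cycle on a Hilbert module, with $A$ acting by a $*$-homomorphism, such that $T\equiv T^*$. Inner products extend by Proposition~\ref{prop:ext}. The average \eqref{eq:avg} commutes with adjoints, and \eqref{eq:crit} together with its adjoint gives $T'\equiv T'^*$. The linear homotopy retains this property.

Countable generation is preserved as well. Suppose that sections $e_n$ generate $E|_U$. On the $\sigma$-compact set $\supp c$, countably many sections of $E$ suffice for the local approximation of all the sections $\gamma\mapsto\gamma e_n(s(\gamma))$ of $r^*E$. They generate every fibre, since $r(\supp c)=X$. After multiplication by countably many functions in $\Cont_c(X)$, they generate $\Gamma_0(X,E)$ by Lemma~\ref{lem:dense}.
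\end{proof}

\section{Full corners and the descent}

This section provides the right-hand arrow of \eqref{eq:main} and compares the descent homomorphisms of $\gL$ and $\gH$.

\subsection{The $\K$-theory of a full corner}

An \emph{idempotent multiplier} $P$ of a Banach algebra $D$ consists of commuting bounded idempotent maps $d\mapsto Pd$ and $d\mapsto dP$ such that
\[
P(dd')=(Pd)d',\qquad(dd')P=d(d'P),\qquad(dP)d'=d(Pd').
\]
We call $P$ \emph{full} if $DD\subseteq\cls DPD$.

\begin{proposition}\label{prop:corner}
If $P$ is full, the inclusion of $C:=PDP$ into $D$ is an isomorphism on $\K$-theory.
\end{proposition}

\begin{proof}
We first show that $\K_1(C)\to\K_1(D)$ is onto. Let $I$ be the ideal $\cls DPD$. The product of $D/I$ is zero, so scalar multiplication contracts this algebra, and $\K_1(I)\to\K_1(D)$ is onto. As the invertibles are open, every class in $\K_1(D)$ is therefore represented by an invertible matrix $1+xy$, where $x$ and $y$ are rectangular matrices with entries in $DP$ and $PD$, respectively. The matrix $yx$ has entries in $C$, and $1+yx$ has the inverse $1-y(1+xy)^{-1}x$ over $\widetilde C$. The identity
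\[
\begin{pmatrix}1&-x\\0&1\end{pmatrix}\begin{pmatrix}1+xy&0\\0&1\end{pmatrix}\begin{pmatrix}1&0\\y&1\end{pmatrix}
=\begin{pmatrix}1&0\\y&1\end{pmatrix}\begin{pmatrix}1&0\\0&1+yx\end{pmatrix}\begin{pmatrix}1&-x\\0&1\end{pmatrix}
\]
shows that $[1+xy]=[1+yx]$ in $\K_1(D)$, as required.

Now let $k\in\{0,1\}$ and $Y=[0,1)\times\R^k$. Consider
\[
D_k:=\{f\in\Cont_0(Y,D):f(\{0\}\times\R^k)\subseteq C\}.
\]
These are the mapping cone of the inclusion and its suspension. The multiplier $P$ acts pointwise on $D_k$. It is full there by Lemma~\ref{lem:dense}, because $DD\subseteq\cls DPD$ and $CC=CPC$. The corner $PD_kP=\Cont_0(Y,C)$ is contractible, so the first step gives $\K_1(D_k)=0$. By Bott periodicity, the mapping cone has trivial $\K$-theory, and its exact sequence finishes the proof.
\end{proof}

\subsection{Unconditional completions}

An \emph{unconditional completion} $\mA(\gL)$ is a Banach algebra completion of the convolution algebra $\Cont_c(\gL)$ in which $|\phi|\leq|\psi|$ implies $\norm\phi_{\mA}\leq\norm\psi_{\mA}$. Fix one, and let $\mA(\gH)$ be the closure of $\Cont_c(\gH)$ in it. For an $\gL$-Banach space $E$, the space $\mA(\gL,E)$ is the Hausdorff completion of $\Gamma_c(\gL,r^*E)$ for
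\[
\norm\xi_{\mA}:=\inf\{\norm\psi_{\mA}:\psi\in\Cont_c(\gL),\ \psi(\gamma)\geq\norm{\xi(\gamma)}\text{ for all }\gamma\}.
\]
Uniform convergence with supports in a fixed compact set implies convergence in this norm. Products, module actions and brackets pass to the completions by convolution:
\[
(\xi*\zeta)(\delta)=\int\xi(\gamma)\cdot\gamma\zeta(\gamma^{-1}\delta)\rmd\lambda^{r(\delta)}(\gamma).
\]
We abbreviate $\mA(\gH,E|_U)$ to $\mA(\gH,E)$. Since $\gH$ is open and closed in $\gL$, extension by zero embeds this space isometrically in $\mA(\gL,E)$, compatibly with convolution. For an algebra $B$ we denote the embedding by $\varphi_B$.

On $D:=\mA(\gL,B)$, the formulas $P\xi=(1_U\circ r)\xi$ and $\xi P=(1_U\circ s)\xi$ define a contractive idempotent multiplier with $PDP=\mA(\gH,B)$.

\begin{proposition}\label{prop:full}
The multiplier $P$ is full. Hence $\varphi_{B,*}\colon\K_*(\mA(\gH,B))\to\K_*(\mA(\gL,B))$ is an isomorphism.
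\end{proposition}

\begin{proof}
A convolution product takes its values in the spaces $\cls B_xB_x$. So it suffices to show that every $\xi\in\Gamma_c(\gL,r^*B)$ with values in these spaces lies in $\cls DPD$.

On $Y=\gL\times_XZ$, consider the compactly supported section $h(\delta,\gamma)=c(\gamma)\xi(\delta)$. Its integral over $\gamma$ is $\xi$. Let $\Lambda$ be the span of the sections
\[
(\delta,\gamma)\mapsto f(\gamma)\cdot\gamma g(\gamma^{-1}\delta),\qquad f\in\Gamma_c(\gL_U,r^*B),\quad g\in\Gamma_c(\gL^U,r^*B).
\]
The integral of such a section over $\gamma$ is $f*g\in DPD$. The space $\Lambda$ is stable under multiplication by the functions $\phi(\gamma)\psi(\gamma^{-1}\delta)$ with $\phi\in\Cont_c(\gL_U)$ and $\psi\in\Cont_c(\gL^U)$. These functions have compact support, and by the Stone--Weierstrass theorem they span a dense subalgebra of $\Cont_0(Y)$. So Lemma~\ref{lem:dense} shows that $h$ is a uniform limit of elements of $\Lambda$.

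Multiply the approximants by one such function which equals $1$ on $\supp h$, and integrate over $\gamma$. The resulting elements of the span of $DPD$ converge uniformly to $\xi$, with supports in a fixed compact set. The second assertion follows from Proposition~\ref{prop:corner}.
\end{proof}

\subsection{The descent and restriction}

A bounded operator $T$ on an $\gL$-Banach pair $E$ gives an operator $\mA(\gL,T)$ on $\mA(\gL,E)$. It acts at $\gamma$ by $T^>_{r(\gamma)}$ on the right-hand module and by $\gamma T^<_{s(\gamma)}\gamma^{-1}$ on the left-hand module. By \cite[D\'efinition-Proposition~1.3.4]{Laf07}, the assignment $(E,T)\mapsto(\mA(\gL,E),\mA(\gL,T))$ takes cycles to cycles and defines the \emph{descent}
\[
j_{\gL}\colon\KKban_{\gL}(A,B)\to\KKban(\mA(\gL,A),\mA(\gL,B)).
\]

\begin{theorem}\label{thm:descent}
For all $x\in\KKban_{\gL}(A,B)$ we have
\[
\varphi_A^*\,j_{\gL}(x)=\varphi_{B,*}\,j_{\gH}(\res x)\quad\text{in }\KKban(\mA(\gH,A),\mA(\gL,B)).
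\]
\end{theorem}

\begin{proof}
Represent $x$ by $(E,T)$, and put
\[
D=\mA(\gL,B),\quad C=\mA(\gH,B),\quad M=\mA(\gL,E),\quad F=\mA(\gH,E),\quad S=\mA(\gL,T).
\]
The operator $S$ and the algebra $\mA(\gH,A)$ preserve $F\subseteq M$. The cycle $(M,S)$ represents $\varphi_A^*j_{\gL}(x)$, and $(F,S)$ represents $j_{\gH}(\res x)$.

Let $a\in\mA(\gH,A)$, and let $k$ be one of the compact operators $[a,S]$ and $a(1-S^2)$ on $M$. We claim that
\begin{equation}\label{eq:claim}
k\in\cls\{\ketbra fg:f\in F^>,\ g\in F^<\}\quad\text{in the operator norm of }M.
\end{equation}
Let $Q:=\mA(\gL,1_U)$. It multiplies $M^>$ by $1_U\circ r$ and $M^<$ by $1_U\circ s$. It commutes with $S$ and satisfies $Qa=aQ=a$, so $k=QkQ$. By non-degeneracy and fullness, $M^>=\cls M^>DD=\cls M^>DPD$. Thus $k$ is a limit of sums of operators
\[
Q\,\ketbra{fdd'}g\,Q=\ketbra{Q^>(fd)}{Q^<(d'g)},\qquad f\in M^>,\ g\in M^<,\ d\in DP,\ d'\in PD.
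\]
The two vectors on the right are limits of sections supported in $\gL^U\cap\gL_U=\gH$, so they belong to $F$. This proves \eqref{eq:claim}.

Now form the pair $M_{\cyl}$ of Lemma~\ref{lem:cyl}. An operator on $M$ which preserves $F$ acts pointwise on $M_{\cyl}$, with no larger norm. For $f\in F^>$ and $g\in F^<$, the operator $\ketbra fg$ acts as the rank one operator of the two constant functions. By \eqref{eq:claim}, $k$ is compact on $M_{\cyl}$. So $(M_{\cyl},S)$ is a cycle from $\mA(\gH,A)$ to $D_{\cyl}$.

Push this cycle forward along the inclusion $D_{\cyl}\subseteq D[0,1]$. The result is a homotopy whose ends are the pushforwards along $\varphi_B\circ\pi_0$ and $\pi_1$. By Lemma~\ref{lem:cyl}, these are $\varphi_{B,*}(F,S)$ and $(M,S)$.
\end{proof}

\section{The Bost conjecture and equivalences}

\subsection{The assembly map}

We recall the definition from \cite[Section~1.5]{Laf07} and \cite[Section~6.1]{ParInd}, assuming as there that $\uE\gL$ exists. Put
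\[
\Ktb_0(\gL,B):=\varinjlim_Y\KKban_{\gL}(\Cont_0(Y),B),\qquad\Ktb_n(\gL,B):=\Ktb_0(\gL,S^nB).
\]
Here $Y$ runs through the closed invariant cocompact subsets of $\uE\gL$, the field $\Cont_0(Y)$ has the fibres $\Cont_0(Y_x)$, and $S^nB$ is the fibrewise suspension.

A \emph{cut-off function} on $Y$ is a non-negative $\kappa\in\Cont_c(Y)$ with $\int\kappa(\gamma^{-1}y)\rmd\lambda^x(\gamma)=1$ for all $x$ and all $y\in Y_x$. It defines an idempotent $p_\kappa\in\mA(\gL,\Cont_0(Y))$ by
\[
p_\kappa(\gamma)(y)=\kappa(y)^{1/2}\kappa(\gamma^{-1}y)^{1/2},
\]
and the class $[p_\kappa]$ in $\K_0$ does not depend on $\kappa$.

Lafforgue \cite[Proposition~1.2.9]{Laf02} constructs a map $\Sigma\colon\KKban(D_1,D_2)\to\operatorname{Hom}(\K_0(D_1),\K_0(D_2))$ which is natural in both variables.\footnote{For degenerate $D_2$, push forward to $\widetilde{D_2}$. The result lies in $\K_0(D_2)\subseteq\K_0(\widetilde{D_2})$, because the further pushforward to $\C$ is the zero cycle. The reader may also assume that all coefficient algebras are non-degenerate, as in the theorem of \cite{ParInd}.} In degree zero, the \emph{Bost assembly map} is given by
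\[
\mu_{\mA}^B(x):=\Sigma(j_{\gL}(x))[p_\kappa]\qquad\text{for }x\in\KKban_{\gL}(\Cont_0(Y),B).
\]
In degree $n$, one applies this to $S^nB$ and composes with the canonical homomorphism $\mA(\gL,S^nB)\to S^n\mA(\gL,B)$. The \emph{Bost conjecture} for $B$ says that $\mu_{\mA}^B$ is bijective. Its \emph{C$^*$-version} says the same of the composite of $\mu^B_{\mA}$ with the forgetful map $\Ktop_*(\gL,B)\to\Ktb_*(\gL,B)$.

\subsection{Invariance under equivalences}

Let $\gG$ and $\gH$ be equivalent locally compact Hausdorff groupoids with Haar systems and $\sigma$-compact unit spaces. Assume that one of them has a locally compact classifying space for proper actions. Let $\gL$ be the linking groupoid, and let $\mA(\gG)$ and $\mA(\gH)$ be the restrictions of an unconditional completion $\mA(\gL)$.

\begin{theorem}\label{thm:main}
For every $\gH$-Banach algebra $B$ there are natural isomorphisms
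\[
\Ktb_*(\gH,B)\cong\Ktb_*(\gG,\Ind_{\gH}^{\gG}B),\qquad\K_*(\mA(\gH,B))\cong\K_*(\mA(\gG,\Ind_{\gH}^{\gG}B))
\]
which make the square \eqref{eq:main} commute. If $B$ is an $\gH$-C$^*$-algebra, the same holds with $\Ktop$ in place of $\Ktb$.
\end{theorem}

Induction is an equivalence of categories for Banach algebras, for non-degenerate Banach algebras and for C$^*$-algebras. So the theorem has the following consequence.

\begin{corollary}
Either version of the Bost conjecture holds for $(\gH,B)$ precisely when it holds for $(\gG,\Ind_{\gH}^{\gG}B)$. In particular, $\gG$ satisfies the conjecture for all Banach algebra coefficients, or for all C$^*$-coefficients, precisely when $\gH$ does.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Extend $B$ to $\gL$ and keep the name $B$. For $U=\gH^{(0)}$ consider the square
\begin{equation}\label{eq:half}
\vcenter{\xymatrix{
\Ktb_*(\gL,B)\ar[rr]^-{\mu_{\mA}^B}\ar[d]_{\res}&&\K_*(\mA(\gL,B))\\
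\Ktb_*(\gH,B|_U)\ar[rr]^-{\mu_{\mA}^{B|_U}}&&\K_*(\mA(\gH,B)).\ar[u]_{\varphi_{B,*}}
}}
\end{equation}
We have $\Cont_0(Y)|_U=\Cont_0(Y|_U)$ and $(S^nB)|_U=S^n(B|_U)$. So the left arrow is an isomorphism by Lemma~\ref{lem:spaces} and Theorem~\ref{thm:res}. The right arrow is an isomorphism by Proposition~\ref{prop:full}.

To check commutativity, fix $Y\subseteq\uE\gL$ as above and put $A=\Cont_0(Y)$. Choose a cut-off function $\kappa$ on $Y|_U$ and let $\tilde\kappa$ be its extension by zero. The function $y\mapsto\int\tilde\kappa(\gamma^{-1}y)\rmd\lambda(\gamma)$ is $\gL$-invariant and equals $1$ on $Y|_U$, hence everywhere. So $\tilde\kappa$ is a cut-off function on $Y$, and $p_{\tilde\kappa}=\varphi_A(p_\kappa)$. For $x\in\KKban_{\gL}(A,B)$, Theorem~\ref{thm:descent} and the naturality of $\Sigma$ give
\[
\mu_{\mA}^B(x)=\Sigma(\varphi_A^*j_{\gL}(x))[p_\kappa]=\Sigma(\varphi_{B,*}j_{\gH}(\res x))[p_\kappa]=\varphi_{B,*}\,\mu_{\mA}^{B|_U}(\res x).
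\]
This settles degree zero. The other degrees follow because $\mA(\gL,S^nB)\to S^n\mA(\gL,B)$ commutes with extension by zero.

The same argument applies to $U=\gG^{(0)}$, where $B$ restricts to the induced algebra. Joining the two squares \eqref{eq:half} along their common row gives \eqref{eq:main}. For C$^*$-coefficients, restriction is an isomorphism on $\Ktop$ by Proposition~\ref{prop:cstar}, and it commutes with the forgetful map already on cycles.
\end{proof}

\begin{remark}
The vertical arrows are those of \cite{ParInd}. The right one is given by the two inclusions into $\mA(\gL,B)$. By \eqref{eq:avg}, the left one sends a cycle $(E,T)$ to the induced pair with the operator $\int_{\Omega^x}c(\omega)\,\omega T_{s(\omega)}\omega^{-1}\rmd\lambda^x(\omega)$, which is the induction of cycles defined there.
\end{remark}

\end{document}
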